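# A short proof of the complexity of downward closure comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zetzsche classified the complexity of inclusion and equivalence of downward closures for ideals, finite automata, one-counter automata, reversal-bounded counter automata and context-free grammars. We give a short proof of this classification. One elementary construction replaces the technical core of the original proof: it turns an $n$-state automaton with $k$ blind counters into an NFA for its downward closure with $(3n)^{O(k^3)}$ states. This size is polynomial for fixed $k$, which answers a question of Zetzsche. It also extends to arbitrary alphabets the two cases he settled only for fixed alphabets.

## 1. Results

For a language $L$, let ${\downarrow}L$ be the set of scattered subwords of its words, and let ${\uparrow}L$ be the set of their superwords. An *ideal* is a finite product of *atoms*. An atom is either $\{a,\varepsilon\}$ for a letter $a$, or $Y^*$ for a nonempty finite set $Y$ of letters. Transitions of automata read a letter or $\varepsilon$.

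Besides ideals, we consider five *machine models*:

- NFA, finite automata;
- OCA, one-counter automata;
- RBC$_{k,r}$, automata with $k$ counters making at most $r$ reversals each, for fixed $k$ and $r$;
- CFG, context-free grammars;
- RBC, reversal-bounded counter automata with $k$ and $r$ given in unary in the input.

We call the first three models *small* and the last two *large*.

**Theorem 1.** *Let $K$ be given in the row model and $L$ in the column model, with the alphabet part of the input. Deciding ${\downarrow}K\subseteq{\downarrow}L$ is complete for the class shown, except that the top left entry is only an upper bound.*

| | Ideal | NFA, OCA, RBC$_{k,r}$ | CFG | RBC |
|---|---|---|---|---|
| **Ideal** | in L | NL | P | NP |
| **NFA, OCA, RBC$_{k,r}$** | NL | coNP | coNP | $\Pi_2^{\mathsf P}$ |
| **CFG** | P | coNP | coNEXP | coNEXP |
| **RBC** | coNP | coNP | coNEXP | coNEXP |

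*All lower bounds hold over two letters, and also for deciding ${\downarrow}K={\downarrow}L$. For two machine models, this equivalence problem is complete for the larger of the two corresponding entries.*

Reductions are in logarithmic space for NL and P, and in polynomial time otherwise.

A *blind $k$-counter automaton* ($k\ge1$) is an NFA whose transitions also carry vectors in $\{-1,0,1\}^k$. The *effect* of a walk is the sum of its vectors. A walk is *accepting* if it leads from the initial state to a final state and has effect $0$.

**Theorem 2.** *For every $n$-state blind $k$-counter automaton $\mathcal A$, the language ${\downarrow}L(\mathcal A)$ has an NFA with at most*
$$(3n)^{k^3+3k^2+4k+1}$$
*states. It can be computed in time polynomial in this bound and the size of $\mathcal A$.*

### Previous work

Theorem 1 is due to Zetzsche [13], except that he obtained the entries (CFG, RBC$_{k,r}$) and (RBC, RBC$_{k,r}$) only for fixed alphabets. The case of two NFAs is due to Bachmeier, Luttenberger and Schlund [2] and to Karandikar, Niewerth and Schnoebelen [8].

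In place of Theorem 2, Zetzsche proved the larger bound $(3n)^{5nk+7k^3}$. He asked whether polynomial size is possible for fixed $k$.

Later, Baumann et al. [3] supplied the efficient translation from RBC to blind counters on which both his proof and ours rely. Mandel, Mascle and Zetzsche [9] settled the comparison problems for indexed languages. I know of no other proof of the classification, and of no earlier answer to the question.

### What is new

The new argument is the proof of Theorem 2 in Section 2. It uses the pigeonhole principle and Carathéodory's theorem, and it replaces four parts of [13]:

1. the theory of insertion trees and their pumping;
2. the stack-based NFA construction, with Pottier's bound and two state-space reductions;
3. the separate bound on ideal lengths for a fixed number of counters;
4. the small-alphabet witnesses and their lemma on ordered DFAs.

The last two parts compensated for the lack of a polynomial-size NFA. They are now unnecessary, because all small models can be treated alike.

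Sections 3 and 4 derive Theorem 1 with complete proofs. They follow the plan of [13], with some shortcuts. In particular, they need no compressed words, no pushdown automata with counters, and no reduction to the simultaneous unboundedness problem.

### Background

We use the following facts about the models, as does [13].

- **(F1)** RBC and blind counter automata can be translated into each other in logarithmic space [3]. For fixed $k$ and $r$, the classical translation of RBC$_{k,r}$, which keeps the phase of each counter in the control state, uses a fixed number of blind counters [3, 5].
- **(F2)** Nonemptiness is NL-complete for the small models, P-complete for CFG and NP-complete for RBC (see [3, 6, 7] for multiple counters). The upper bounds also hold after intersecting with a given NFA, by the product construction.
- **(F3)** An NFA for ${\downarrow}L$ can be computed in polynomial time from an OCA [1], and in exponential time from a CFG [2].

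We also use Carathéodory's theorem: a nonnegative rational combination of vectors in $\mathbb Q^k$ is such a combination of at most $k$ of them.

## 2. Proof of Theorem 2

The NFA will simulate $\mathcal A$ with bounded counters. It guesses $2k$ short cycles and may add their effects to the counters at any time. It only has to check that the simulated walk visits the base state of each guessed cycle at some point.

Distances are measured in the maximum norm $\|\cdot\|$. Put
$$D=\{-n,\dots,n\}^k,\qquad R=n|D|,\qquad H=(3n)^{k(k+1)}.$$
Note that $R\le\frac13(3n)^{k+1}$, that $R<nH$, and that $2k\le H$.

### 2.1 Ordering vectors

Part (a) of the next lemma is a weak form of Steinitz's lemma [11]. The pigeonhole argument in part (b) is familiar from integer programming [4].

**Lemma 3.** *Let $M$ be a finite multiset of vectors from $D$ with sum $s$.*

*(a) $M$ can be ordered so that every partial sum is within $R$ of the line segment from $0$ to $s$.*

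*(b) If $\|s\|\le 2n-2$, then $M$ can be partitioned into zero-sum multisets and fewer than $H$ further elements.*

*Proof.* (a) If $c$ occurs $x_c$ times, give its $j$-th copy the time $j/x_c$. Sort by time, breaking ties arbitrarily. An initial segment ending at time $\tau$ contains between $\tau x_c-1$ and $\tau x_c$ copies of each $c$. Its sum is therefore within $n|D|$ of $\tau s$.

(b) Remove nonempty zero-sum submultisets as long as possible, and order the rest by (a). The partial sums, including the empty one, are distinct and have norm at most $R+2n-2$. There are at most $(2R+4n-3)^k$ such integer vectors. This number is at most $H$, because $4n-3\le 3n^2\le\frac13(3n)^{k+1}$. ∎

### 2.2 The automaton

An *anchor* is a pair $(p,c)$ such that $\mathcal A$ has a closed walk at state $p$ of length at most $n$ and effect $c$. The empty walk is allowed. Since $c\in D$, there are at most $R$ anchors.

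For each tuple $P=((p_1,c_1),\dots,(p_{2k},c_{2k}))$ of anchors, define an NFA $\mathcal B_P$. Its states are the triples $(q,v,S)$, where $q$ is a state of $\mathcal A$, the vector $v\in\mathbb Z^k$ satisfies $\|v\|\le 3nH$, and $S\subseteq\{1,\dots,2k\}$. It has the following transitions, whenever both ends are states.

- **Simulate:** $(q,v,S)\xrightarrow{a}(q',v+d,S)$, if $\mathcal A$ has a transition from $q$ to $q'$ with label $a$ and vector $d$.
- **Correct:** $(q,v,S)\xrightarrow{\varepsilon}(q,v+c_j,S)$, for any $j$.
- **Record:** $(p_j,v,S)\xrightarrow{\varepsilon}(p_j,v,S\cup\{j\})$, for any $j$.

The initial state is $(q_0,0,\emptyset)$, where $q_0$ is initial in $\mathcal A$. The final states are $(q,0,\{1,\dots,2k\})$ with $q$ final in $\mathcal A$. We claim that
$$L(\mathcal A)\ \subseteq\ \bigcup_P L(\mathcal B_P)\ \subseteq\ {\downarrow}L(\mathcal A).\tag{1}$$

### 2.3 The second inclusion

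In an accepting run of $\mathcal B_P$, the simulated transitions form a walk of $\mathcal A$ from $q_0$ to a final state. This walk visits every $p_j$. For each correction by $c_j$, insert at $p_j$ a closed walk of effect $c_j$. The resulting walk has effect $0$ and reads a superword of the input.

### 2.4 The first inclusion

Fix an accepting walk $\rho$ of length $\ell$. Let $e_i$ be the effect of its first $i$ transitions, so that $e_0=e_\ell=0$.

Let $C$ be the set of all $c$ such that $(p,c)$ is an anchor for some state $p$ on $\rho$. Let $Z\subseteq C$ consist of the vectors that occur in some zero-sum multiset over $C$. Then $0\in Z$, and the negative of each element of $Z$ is a sum of elements of $Z$. Let $V$ be the rational span of $Z$.

**Step 1: every $e_i$ is within $nH$ of $V$.**

Cut $\rho$ after $i$ transitions. From each of the two parts, repeatedly cut out a nonempty closed walk of length at most $n$, until fewer than $n$ transitions remain in that part.

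The effects of all removed walks form a multiset over $C$. Its sum has norm at most $2n-2$, since $\rho$ has effect $0$. By Lemma 3(b), fewer than $H$ of these effects lie outside $Z$. Now $e_i$ is a vector of norm less than $n$ plus the effects removed from the first part. Its distance from $V$ is thus at most $n+n(H-1)=nH$.

**Step 2: there are $c_1,\dots,c_{2k}\in Z$ such that $\Lambda=\mathbb Nc_1+\dots+\mathbb Nc_{2k}$ is a group and every point of $V$ is within $2kn$ of $\Lambda$.**

We use the classical argument for small positive spanning sets. Choose a basis $c_1,\dots,c_d\in Z$ of $V$. The vector $-(c_1+\dots+c_d)$ is a sum of elements of $Z$. By Carathéodory's theorem, it is a nonnegative rational combination of at most $k$ of them. Append these to the basis, and pad with zero vectors to obtain $c_1,\dots,c_{2k}$.

We now have a nonnegative combination of the $c_j$ that equals $0$ and has a positive coefficient on each basis vector. Write any vector of $V$ in the basis and add a large multiple of this combination. This expresses the vector as a nonnegative rational combination of the $c_j$. Rounding the coefficients down gives a point of $\Lambda$ within distance $2kn$.

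For $g\in\Lambda$, express $-g$ in the same way and clear denominators. This gives $-mg\in\Lambda$ for some integer $m\ge1$. Hence $-g=-mg+(m-1)g\in\Lambda$, so $\Lambda$ is a group.

**Step 3: some $\mathcal B_P$ accepts the word read by $\rho$.**

Choose states $p_j$ on $\rho$ such that the pairs $(p_j,c_j)$ are anchors, and let $P$ be this tuple. By Steps 1 and 2, there are $g_i\in\Lambda$ with
$$\|e_i-g_i\|\le nH+2kn\le 2nH,\qquad g_0=g_\ell=0.$$
The automaton $\mathcal B_P$ follows $\rho$, records each $p_j$ when it passes it, and holds the vector $e_i-g_i$ after round $i$.

In round $i$, it first simulates the $i$-th transition. This produces $e_i-g_{i-1}$, of norm at most $2nH+1$. It must then add $g_{i-1}-g_i$. Since $\Lambda$ is a group, this difference is a sum of vectors $c_j$, so corrections can add it.

Order these corrections by Lemma 3(a). The vector then stays within $R$ of the segment from $e_i-g_{i-1}$ to $e_i-g_i$. Its norm never exceeds $2nH+1+R\le 3nH$. The last vector is $e_\ell-g_\ell=0$, so the run accepts. This proves (1).

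### 2.5 Size

Take the union of the $\mathcal B_P$ with a new initial state, and add an $\varepsilon$-labelled copy of every transition. By (1), the result accepts ${\downarrow}L(\mathcal A)$. Since $(2R)^{2k}\le H^2$, its number of states is at most
$$1+R^{2k}\cdot n\,(6nH+1)^k\,4^k\ \le\ 3n\cdot H^2\cdot\big((3n)^2H\big)^k\ =\ (3n)^{k^3+3k^2+4k+1}.$$
The anchors at $p$ are found by $n$ rounds of breadth-first search from $(p,0)$ over pairs of a state and a vector in $D$. The time bound follows. ∎

Together with (F1) and (F3), this gives:

**Corollary 4.** *An NFA for ${\downarrow}L$ can be computed in polynomial time for every small model, and in exponential time for every large model.*

## 3. Upper bounds

Let $w_Y$ be a word that lists each letter of $Y$ once. For an ideal $I$, obtain the word $w_I(m)$ by replacing each atom $\{a,\varepsilon\}$ by $a$, and each atom $Y^*$ by the *block* $w_Y^m$. Then $I={\downarrow}\{w_I(m):m\ge0\}$.

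In the next lemma, (a) goes back to [2], (b) is a form of the ideal witnesses of [13], and (c) is folklore.

**Lemma 5.** *Suppose ${\downarrow}L$ has an NFA with $n$ states.*

*(a) If ${\downarrow}K\setminus{\downarrow}L$ is nonempty, it contains a word of length at most $n$.*

*(b) For any ideal $I$ and $m\ge n$, we have $I\subseteq{\downarrow}L$ if and only if $w_I(m)\in{\downarrow}L$.*

*(c) ${\downarrow}L$ is a union of ideals with fewer than $2n$ atoms each.*

*Proof.* Add an $\varepsilon$-labelled copy of every transition. This does not change the language.

(a) The set $S(u)$ of states reachable by reading $u$ now satisfies $S(ua)\subseteq S(u)$. In a shortest word of ${\downarrow}K\setminus{\downarrow}L$, every letter strictly shrinks this set, since otherwise the letter could be deleted.

(b) In an accepting run on $w_I(m)$, each block has $m+1$ boundaries of copies of $w_Y$. Some state repeats at these boundaries, so every block can be pumped. Hence $I\subseteq{\downarrow}L$. The converse is clear.

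(c) An accepting run passes through at most $n$ strongly connected components. For each, take the atom $Y^*$, where $Y$ is the set of letters on its internal transitions, omitting the atom if $Y$ is empty. For each letter $a$ read between components, take $\{a,\varepsilon\}$. The product of these atoms contains the word read and is contained in ${\downarrow}L$. ∎

### 3.1 The column Ideal

Let $J=A_1\cdots A_\ell$. Put $J_i=A_i\cdots A_\ell$, so that $J_1\supseteq\dots\supseteq J_{\ell+1}=\{\varepsilon\}$.

For a letter $a$, let $j\ge i$ be least with $a\in A_j$. The left quotient $a^{-1}J_i$ is $J_j$ if $A_j$ is starred, $J_{j+1}$ if it is not, and $\emptyset$ if there is no such $j$. So $J$ has a complete DFA with $\ell+2$ states, computable in logarithmic space.

Since $J$ is downward closed, ${\downarrow}K\subseteq J$ holds exactly when $K$ is disjoint from the complement of $J$. For the machine models, (F2) and NL = coNL give the stated bounds. For an ideal $I$, Lemma 5(b) lets us decide $I\subseteq J$ in logarithmic space by running the DFA on $w_I(\ell+2)$.

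### 3.2 The row Ideal

Let $m$ be at least the number of states of an NFA for ${\downarrow}L$. By Lemma 5(b),
$$I\subseteq{\downarrow}L\iff L\cap{\uparrow}\{w_I(m)\}\ne\emptyset .$$

**Small models.** By Corollary 4, we can take $m$ to be a fixed polynomial in the input size. An NFA for ${\uparrow}\{w_I(m)\}$ is then computable in logarithmic space, and (F2) gives NL.

**RBC.** By Corollary 4, we can take $m=2^p$ with $p$ polynomial. A blind counter automaton of polynomial size reads a block $w_Y^m$ using fresh counters $0,\dots,p$:

1. Increment counter $0$ once.
2. For $j=1,\dots,p$ in turn, run a loop that subtracts $1$ from counter $j-1$ and adds $2$ to counter $j$.
3. Run a loop that reads $w_Y$ and subtracts $1$ from counter $p$.

Ending with all counters at $0$ forces exactly $2^p$ iterations of the last loop.

Concatenate these gadgets and the single letters of $w_I(m)$, and add loops of effect $0$ for all letters at all states. The result accepts ${\uparrow}\{w_I(m)\}$. Take its product with a blind counter automaton for $L$. By (F1) and (F2), nonemptiness of the product is in NP.

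**CFG.** As in [13], we use new letters to stand for unbounded repetition. If $L$ is empty, reject. Otherwise take a grammar in Chomsky normal form whose nonterminals are all productive, and add $X\to\varepsilon$ for every nonterminal $X$. The resulting grammar $G$ generates ${\downarrow}L$. Let $\nu$ be its number of nonterminals.

For every atom $Y^*$ of $I$, introduce a letter $\langle Y\rangle$. Obtain $G'$ from $G$ by adding the rules
$$X\to\langle Y\rangle X\ \text{ if }X\Rightarrow_G^* w_YX,\qquad X\to X\langle Y\rangle\ \text{ if }X\Rightarrow_G^* Xw_Y .$$
These conditions are context-free membership tests for sentential forms, so $G'$ is computable in polynomial time. Let $\hat w$ be $w_I(m)$ with each block $w_Y^m$ replaced by $\langle Y\rangle$. It suffices to show
$$I\subseteq L(G)\iff\hat w\in L(G').$$

Suppose $G'$ derives $\hat w$. Replacing each $\langle Y\rangle$ by $w_Y^m$ shows that $G$ derives $w_I(m)$ for every $m$. Hence $I\subseteq L(G)$.

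Conversely, take a derivation tree of $w_I(m)$ in $G$ for $m=8^\nu$. We argue as in Ogden's lemma [10]. Fix a block $w_Y^m$, and mark the first letter of each of its $m$ copies of $w_Y$. Descend from the root, always to a child with the most marks below it.

The number of marks falls from $m$ to $1$ and at most halves in each step. It therefore takes at least $3\nu+1$ values, so some nonterminal $X$ occurs with four different values. Thus there are $X$-labelled nodes $s$ above $t$ such that $t$ has at least one mark and $s$ has at least three more.

Two consecutive marks below $s$ then lie on the same side of $t$, and they enclose a complete copy of $w_Y$. Erasing all other letters gives $X\Rightarrow_G^*w_YX$ if that side is the left, and $X\Rightarrow_G^*Xw_Y$ if it is the right. Insert the corresponding rule of $G'$ at $t$. The new letter $\langle Y\rangle$ lies between two marks, hence strictly inside its block.

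Make one such insertion for each block. Then erase the original letters of all blocks, using the $\varepsilon$-rules. The resulting tree derives $\hat w$.

### 3.3 Two machine models

**$L$ is small.** Compute an $n$-state NFA for ${\downarrow}L$ by Corollary 4. To refute inclusion, guess a word $w$ of length at most $n$, as in Lemma 5(a). Check $w\notin{\downarrow}L$ in polynomial time, and check $K\cap{\uparrow}\{w\}\ne\emptyset$ in NP by (F2). So inclusion is in coNP, with no restriction on the alphabet.

**$K$ is small and $L$ is large.** By Corollary 4 and Lemma 5(c), inclusion fails exactly when some ideal $I$ of polynomial size satisfies $I\subseteq{\downarrow}K$ and $I\not\subseteq{\downarrow}L$. Guess $I$ and apply Section 3.2. Inclusion is in coNP if $L$ is given by a CFG, and in $\Pi_2^{\mathsf P}$ if it is given by an RBC.

**Both are large.** Compute both NFAs in exponential time and apply the first case. This gives coNEXP.

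Equivalence is the conjunction of two inclusions, so its upper bounds follow.

## 4. Lower bounds

Every instance below satisfies ${\downarrow}L\subseteq{\downarrow}K$. Each reduction therefore works for both inclusion and equivalence.

### 4.1 Entries involving an ideal

Let $W$ be given in a machine model. For the row Ideal, take $K=\{\varepsilon\}$ and obtain $L$ by erasing all letters of $W$. Inclusion holds exactly when $W\neq\emptyset$.

For the column Ideal, take $L=\{\varepsilon\}$ and $K=aW'\cup\{\varepsilon\}$, where $W'$ is $W$ with all letters erased. Inclusion holds exactly when $W=\emptyset$. In both cases (F2) gives the stated hardness.

### 4.2 A small model against RBC

Deciding $\forall x\in\{0,1\}^s\,\exists y\ \varphi(x,y)$, with $\varphi$ in conjunctive normal form, is $\Pi_2^{\mathsf P}$-complete [12].

Use one blind counter per clause. The automaton reads the bits of $x$ and guesses those of $y$ on $\varepsilon$-transitions. Each bit increments the counters of the clauses it satisfies. Finally, the automaton decrements each counter an arbitrary positive number of times.

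It accepts $L=\{x\in\{0,1\}^s:\exists y\,\varphi(x,y)\}$. For $K=\{0,1\}^s$, we have ${\downarrow}K\subseteq{\downarrow}L$ exactly when the formula is true.

### 4.3 The remaining entries

We prove the general hardness theorem of [13], using its idea of two markers whose distance is exact in words of maximal length. Call a monotone function $t\colon\mathbb N\to\mathbb N$ *amplifying* if $t(n)\ge n$ and, for some polynomial $p$, we have $t(p(n))\ge t(n)^2$ for all large $n$.

**Proposition 6.** *Let $t$ be amplifying. Suppose that in each of two models one can, in polynomial time,*

1. *apply a given finite transducer to a language;*
2. *substitute a language for a letter that occurs at most once in each word;*
3. *construct, from $n$ in unary, a finite language whose longest word has length $t(n)$.*

*Then inclusion and equivalence of downward closures between these models are hard for $\bigcup_c\mathrm{coNTIME}(t(n^c))$, even over two letters.*

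*Proof.* Let $W\in\mathrm{NTIME}(t(n^c))$, and let $w$ be an input of length $n$. We may assume that $n$ is large.

Take a deterministic machine with one one-way infinite tape that starts on ${\triangleright}w{\triangleleft}\beta$ and simulates the machine for $W$ with the choices $\beta\in\{0,1\}^\omega$. If $w\notin W$, it never accepts. If $w\in W$, it accepts for some $\beta$ within $T$ steps, where $T$ is polynomial in $t(n^c)$. By iterating $p$, we find polynomials $q,q'$ with
$$g:=t(q(n))\ge T+n+4,\qquad f:=t(q'(n))\ge g^2 .$$

**Encoding computations.** Let $\Sigma$ consist of the tape symbols, the pairs of a state and a tape symbol, and a separator $\#$. Let $\delta\colon\Sigma^3\to\Sigma$ be the usual rule giving the next content of the middle one of three adjacent cells. The symbol $\#$ never changes, and a head that moves onto it disappears. Put
$$U=\#\,(q_0,{\triangleright})\,w\,{\triangleleft}\,\{0,1\}^*\,\#.$$
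Call $z\in\Sigma^{f+g}$ *valid* if

- $z_1\cdots z_g\in U$;
- $z_{i+g}=\delta(z_iz_{i+1}z_{i+2})$ for $1\le i\le f$; and
- $z$ contains an accepting state.

The first two conditions say that $z$ is a prefix of $\#C_0\#C_1\#\cdots$, where $C_j$ shows the first $g-2$ cells after $j$ steps, for some $\beta$. This description applies until the head leaves these cells, after which no state appears. Since $f\ge g^2$, the word $z$ contains $C_0,\dots,C_T$. So a valid word exists exactly when $w\in W$.

**Generating the invalid words.** In either model, we can construct
$$S=\{\,x[u]y:\ x,u,y\in\Sigma^*,\ |xy|\le f,\ |u|\le g\,\}.$$
Indeed, operations 3 and 1 give the languages $\{x\diamond y:|xy|\le f\}$ and $\{[u]:|u|\le g\}$. Operation 2 substitutes the second for $\diamond$.

Let $E$ be the set of all words $x[u]y$, of any length, that satisfy at least one of the following:

- $x=\varepsilon$ and $u\notin U$;
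- $u$ begins with three letters $abc$, and $y$ begins with a letter other than $\delta(abc)$;
- $xuy$ contains no accepting state.

The set $E$ has an NFA of size $O(n)$. Using transducers, erase the brackets from $S$ to get $K=\Sigma^{\le f+g}$ in the first model. Erase them from $S\cap E$ to get $L\subseteq K$ in the second model.

A word of length $f+g$ can arise only with $|u|=g$. Such a word therefore lies in $L$ exactly when it is invalid. Hence
$${\downarrow}K\subseteq{\downarrow}L\iff\Sigma^{f+g}\subseteq L\iff w\notin W.$$
Finally, encode the letters of $\Sigma$ by distinct binary words of equal length. Comparing the words of maximal length shows that inclusion is still equivalent to $\Sigma^{f+g}\subseteq L$. ∎

NFAs satisfy the hypotheses with $t(n)=n$. Every machine model contains the NFAs, so this gives all remaining coNP lower bounds.

CFG and RBC satisfy the hypotheses with $t(n)=2^n$. Operation 1 is the standard product construction. Operation 2 uses fresh nonterminals or fresh blind counters. For operation 3, use the grammar $X_i\to X_{i-1}X_{i-1}$, $X_0\to a$, or the doubling gadget of Section 3.2. This gives the coNEXP lower bounds and completes the proof of Theorem 1. ∎

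The further lower bounds in [13], for Petri nets and higher-order pushdown automata, are instances of Proposition 6, as explained there.
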